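\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\vk}{\Bbbk}
\newcommand{\ve}{\varepsilon}
\newcommand{\GL}{{\rm GL}}

\title[Rationally monogenic suborders of small index]{Orders with few rationally monogenic suborders of small index}
\author{Claude}
\date{Autonomous unpublished manuscript}

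\begin{document}

\begin{abstract}
Let $K$ be a number field of degree $n\geq 4$, and for a generator $\alpha$ of $K$ let $\Zz_\alpha$ be the invariant order of its primitive minimal polynomial. Evertse bounded, for all but finitely many orders $\OO$ of $K$, the number of classes of $\alpha$ with $\Zz_\alpha=\OO$: there are at most two if $n=4$, and at most one if the Galois group is $5$-transitive.

We replace the equation $\Zz_\alpha=\OO$ by the inequality $[\OO:\Zz_\alpha]\leq |D(\OO)|^\theta$, and allow any Galois group. Let $\theta=\max(\delta,\frac12-1100/\sqrt n)$, where $\delta>0$ is a suitable absolute constant. We prove that for all but finitely many $\OO$, the solutions lie in a single $\GL_2(\Qq)$-equivalence class, unless $K$ belongs to an explicit family of quartic and sextic fields, where the sharp bound is two classes. With an exponent $\theta>\frac12$, uniqueness fails in every field.
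\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\textbf{Summary.} An order of a given number field rarely has several rational monogenizations. We show that more is true. If an order contains two rationally monogenic orders whose generators are not related by a rational M\"obius transformation, then one of them has index at least a fixed power of the discriminant. We determine the fields for which this fails, and we find the best exponent in the limit of large degree.
\vskip0.2cm

\textbf{Background and results.} Let $K$ be a number field of degree $n$. By a \emph{generator} we mean an element $\alpha$ with $K=\Qq(\alpha)$. We write $\Zz_\alpha$ for the ring of multipliers of the lattice $\Zz+\Zz\alpha+\cdots+\Zz\alpha^{n-1}$. It is an order of $K$, equal to $\Zz[\alpha]$ when $\alpha$ is integral, and orders of this kind are called \emph{rationally monogenic}. The group $\GL_2(\Qq)$ acts on the generators by M\"obius transformations, and $\Zz_\alpha$ depends only on the $\GL_2(\Zz)$-orbit of $\alpha$. The orbits with $\Zz_\alpha=\OO$ are the \emph{rational monogenizations} of $\OO$.

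For integral generators, B\'erczes, Evertse and Gy\H{o}ry \cite{BEG} proved the following.

\begin{thmalpha}\label{thmA}
Let $n\geq3$. For all but finitely many orders $\OO$ of $K$, the equation $\Zz[\alpha]=\OO$ has at most two solutions up to the substitutions $\alpha\mapsto\pm\alpha+a$, $a\in\Zz$.
\end{thmalpha}

They also described the orders with two solutions, under conditions on the Galois group. Akhtari and Shumaker \cite{AS} extended this description to all quartic fields. Our starting point is the main theorem of Evertse \cite{E23}.

\begin{thmalpha}\label{thmB}
If $n=4$, then all but finitely many orders of $K$ have at most two rational monogenizations. If $n\geq5$ and the Galois group of the normal closure of $K$ is $5$-transitive, then all but finitely many have at most one.
\end{thmalpha}

We pass from equations to inequalities. For an order $\OO$ with discriminant $D(\OO)$ and a real number $\theta$, put
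\[
\cA(\OO,\theta):=\big\{\alpha:\ \Qq(\alpha)=K,\ \ \Zz_\alpha\subseteq\OO,\ \ [\OO:\Zz_\alpha]\leq|D(\OO)|^\theta\big\}.
\]
The integral elements of this set are the solutions of an index form inequality. For integral $\alpha$, the index of $\Zz[2\alpha]$ in $\Zz[\alpha]$ depends only on $n$, so the appropriate group is now $\GL_2(\Qq)$. Throughout the paper, \emph{equivalent} means $\GL_2(\Qq)$-equivalent.

We call $K$ \emph{exceptional} in the following two cases:
\begin{itemize}
\item $K$ is quartic, and the splitting field of its cubic resolvent is neither $\Qq$ nor an imaginary quadratic field;
\item $K=F(\sqrt{-3})$, where $F$ is a cubic field with discriminant $D_F$ such that $-3D_F$ is positive and not a square.
\end{itemize}

\begin{theorem}\label{thm1}
There is an absolute constant $\delta>0$ with the following property. Let $K$ be a number field of degree $\geq4$. Then for all but finitely many orders $\OO$ of $K$, the set $\cA(\OO,\delta)$ meets at most one equivalence class if $K$ is not exceptional, and at most two if $K$ is exceptional.
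\end{theorem}

In large degree, the exponent can be taken close to $\frac12$.

\begin{theorem}\label{thm2}
Let $K$ be a number field of degree $n\geq4$. Then for all but finitely many orders $\OO$ of $K$, the set
\[
\cA\Big(\OO,\ \frac12-\frac{1100}{\sqrt n}\Big)
\]
meets at most one equivalence class.
\end{theorem}

The constant $\frac12$ cannot be increased, and no field can be removed from the list of exceptions.

\begin{theorem}\label{thm3}
Let $K$ be a number field of degree $\geq4$. There is $c_K>0$ such that infinitely many orders $\OO$ of $K$ contain inequivalent generators $\alpha,\beta$ for which both $[\OO:\Zz[\alpha]]$ and $[\OO:\Zz[\beta]]$ are at most $c_K|D(\OO)|^{1/2}$. If $K$ is exceptional, the same holds with the bound $c_K$.
\end{theorem}

Equivalent generators with $\Zz_\alpha=\Zz_\beta$ are $\GL_2(\Zz)$-equivalent \cite[Section~2]{E23}. Hence the case of index one in Theorem \ref{thm1} gives Theorem \ref{thmB}, with $5$-transitivity weakened to the condition that $K$ is not an exceptional sextic field.

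Our proofs depend on the Subspace Theorem, so, as in Theorem \ref{thmB}, they do not determine the finitely many excluded orders. The constant $\delta$ comes from a compactness argument, and we give no numerical value for it. Theorem \ref{thm2} has content only for $n\geq1100^2$. We have not tried to optimize the constant $1100$, and we do not know the best exponent for a given non-exceptional field, nor whether $n^{-1/2}$ is the true order of its distance from $\frac12$.

As in \cite{E23}, we compare the cross ratios of the conjugates of two generators. Their quotients are no longer units, but they are close to units, and they satisfy strong congruences. These are derived in Section \ref{s2}. Section \ref{s3} contains the Diophantine tools. In Section \ref{s4} we show that a sequence of counterexamples to Theorem \ref{thm1} gives a pair of trees permuted by the Galois group, and we classify such pairs. Section \ref{s5}, which is independent of Section \ref{s4}, contains the determinant estimate behind Theorem \ref{thm2}. The proofs are completed in Section \ref{s6}.

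\section{Lemmas on orders and cross ratios}\label{s2}

Let $K$ have degree $n\geq4$, let $L\subset\Cc$ be its normal closure, and put $G:={\rm Gal}(L/\Qq)$ and $\Omega:=\{1,\ldots,n\}$. The conjugates of $\xi\in K$ are written $\xi_i$ ($i\in\Omega$), and $G$ acts transitively on $\Omega$ by $\sigma(\xi_i)=\xi_{\sigma i}$. The absolute values $|\cdot|_v$ of $L$ are normalized so that the product formula holds and $h(x)=\sum_v\log\max(1,|x|_v)$ is the absolute logarithmic height. For a non-zero vector, $h$ denotes the projective height.

Let $\alpha$ be a generator, with primitive minimal polynomial $f_\alpha=a_0X^n+\cdots+a_n$, $a_0>0$. Its Mahler measure is $M(\alpha)=a_0\prod_i\max(1,|\alpha_i|)=e^{nh(\alpha)}$. By \cite[Section 2]{E23}, the order $\Zz_\alpha$ has the basis
\begin{equation}\label{basis}
1,\omega_1,\ldots,\omega_{n-1},\qquad\omega_i=a_0\alpha^i+\cdots+a_{i-1}\alpha,
\end{equation}
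and its discriminant is
\begin{equation}\label{disc}
D(\Zz_\alpha)=a_0^{2n-2}\prod_{i<j}(\alpha_i-\alpha_j)^2.
\end{equation}

\begin{lemma}\label{reduction}
Every generator $\alpha$ is $\GL_2(\Zz)$-equivalent to a generator $\alpha^*$ with
\[
\log M(\alpha^*)\leq\frac{21}{n-1}\log|D(\Zz_\alpha)|+O_K(1).
\]
\end{lemma}

\begin{proof}
Evertse \cite{E93} proved that an integral binary form of degree $n\geq4$, with discriminant $D\neq0$ and splitting field $L$, is $\GL_2(\Zz)$-equivalent to a form whose coefficients are $O_{n,L}(|D|^{21/(n-1)})$. Apply this to the homogenization of $f_\alpha$.
\end{proof}

For a finite place $v$ put
\[
\rho_v(x,y):=\frac{|x-y|_v}{\max(1,|x|_v)\max(1,|y|_v)}\leq1.
\]
Gauss' lemma gives $|a_0|_v\prod_i\max(1,|\alpha_i|_v)=1$, so that
\begin{equation}\label{localdisc}
\prod_{i<j}\rho_v(\alpha_i,\alpha_j)=|D(\Zz_\alpha)|_v^{1/2}.
\end{equation}
Let $\beta$ be a second generator, and let $b_0>0$ be the leading coefficient of $f_\beta$. For distinct $i,j,k,l\in\Omega$ put
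\[
u_{ij}:=\frac{\beta_i-\beta_j}{\alpha_i-\alpha_j},\qquad
\ve_{ij,kl}:=\frac{u_{ik}u_{jl}}{u_{il}u_{jk}}.
\]
Thus $\ve_{ij,kl}$ is a cross ratio of conjugates of $\beta$, divided by the corresponding cross ratio for $\alpha$. Up to inversion, it depends only on the \emph{pairing} $ij|kl$ of the quadruple $\{i,j,k,l\}$.

\begin{lemma}\label{local}
Let $\OO$ be an order containing $\Zz_\alpha$ and $\Zz_\beta$, and put $N:=[\OO:\Zz_\alpha][\OO:\Zz_\beta]$.

(i) For every finite place $v$ we have $|N|_v^4\leq|\ve_{ij,kl}|_v\leq|N|_v^{-4}$ and
\[
|\ve_{ij,kl}-1|_v\leq|N|_v^{-4}\rho_v(\alpha_i,\alpha_j)\rho_v(\alpha_k,\alpha_l).
\]

(ii) Suppose that $n$ of the monomials $\alpha^e\beta^j$ with $0\leq e\leq s$, $0\leq j\leq t$ form a $\Qq$-basis of $K$, and let $\Delta$ be the determinant of the matrix of their conjugates. Then $|D(\OO)|^{1/2}\leq a_0^sb_0^t|\Delta|$.
\end{lemma}

\begin{proof}
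Extend a finite place $v$ to $\overline\Qq$, and let $R$ be its valuation ring. For any order $\OO'$, let $\OO'_v\subseteq R^n$ be the $R$-span of the vectors $(\xi_i)_i$ with $\xi\in\OO'$. This is an $R$-algebra. The residue field of $R$ is infinite, so there is $c\in R$ with $f_\alpha(c),f_\beta(c)\in R^*$. By Gauss' lemma this forces $|\alpha_i-c|_v=\max(1,|\alpha_i|_v)$ for all $i$. Define $\tilde\alpha\in R^n$ by $\tilde\alpha_i:=1/(\alpha_i-c)$. Then
\[
|\tilde\alpha_i-\tilde\alpha_j|_v=\rho_v(\alpha_i,\alpha_j),\qquad\prod_i|\tilde\alpha_i|_v=|a_0|_v.
\]
The coefficients of $f_\alpha(X)/(X-\alpha)$ are $a_0$ and the numbers $\omega_i+a_i$. Substituting $X=c$ shows that $\tilde\alpha\in(\Zz_\alpha)_v$. By \eqref{localdisc}, the determinant of $1,\tilde\alpha,\ldots,\tilde\alpha^{n-1}$ has the same absolute value as that of a basis of $(\Zz_\alpha)_v$. Hence $(\Zz_\alpha)_v=R[\tilde\alpha]$. The same statements hold for $\tilde\beta_i:=1/(\beta_i-c)$.

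(i) We may compute $\ve_{ij,kl}$ from $\tilde u_{ij}:=(\tilde\beta_i-\tilde\beta_j)/(\tilde\alpha_i-\tilde\alpha_j)$. Since $N\OO\subseteq\Zz_\alpha$, there is $P\in R[X]$ with $N\tilde\beta=P(\tilde\alpha)$. Putting $P^*(X,Y):=(P(X)-P(Y))/(X-Y)$, we get $N\tilde u_{ij}=P^*(\tilde\alpha_i,\tilde\alpha_j)\in R$. By symmetry $N/\tilde u_{ij}\in R$, and the first assertion follows. The second holds because
\[
P^*(X_i,X_k)P^*(X_j,X_l)-P^*(X_i,X_l)P^*(X_j,X_k)
\]
is divisible over $R$ by $(X_i-X_j)(X_k-X_l)$.

(ii) Multiply the row of $i$-th conjugates by $\tilde\alpha_i^s\tilde\beta_i^t$. As $\alpha_i\tilde\alpha_i=1+c\tilde\alpha_i$, and similarly for $\beta$, all columns then lie in $\OO_v$. So the non-zero rational number $(a_0^sb_0^t\Delta)^2/D(\OO)$ is integral at every finite place.
\end{proof}

A \emph{circle} is a set of at least three indices of the form $\{i:\beta_i=\mu(\alpha_i)\}$, with $\mu\in{\rm PGL}_2(L)$. Any three indices lie on exactly one circle. If $\Omega$ is a circle, then $\mu$ is $G$-invariant, and $\alpha,\beta$ are equivalent. A quadruple is called \emph{degenerate} if it lies on a circle.

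For a quadruple $\{i,j,k,l\}$ consider the products
\[
\begin{gathered}
p_1=(\alpha_i-\alpha_j)(\alpha_k-\alpha_l),\qquad p_2=(\alpha_i-\alpha_k)(\alpha_l-\alpha_j),\\
p_3=(\alpha_i-\alpha_l)(\alpha_j-\alpha_k),
\end{gathered}
\]
and put $(a,b,c):=(u_{ij}u_{kl},\,u_{ik}u_{jl},\,u_{il}u_{jk})$. Then $p_1+p_2+p_3=ap_1+bp_2+cp_3=0$. Hence either $a=b=c$, which means that the quadruple is degenerate, or $a,b,c$ are distinct and
\begin{equation}\label{ratio}
p_1:p_2:p_3=(b-c):(c-a):(a-b).
\end{equation}
In particular, $\ve_{ij,kl}=b/c$ equals $1$ if and only if the quadruple is degenerate.

On a circle $C$, the number $u_{ij}$ is a constant multiple of $s_is_j$, where $1/s_i$ is the denominator of $\mu$ evaluated at $\alpha_i$. So if $p\notin C$ and $w_i:=u_{ip}/s_i$, then
\begin{equation}\label{w}
\ve_{ij,kp}=w_j/w_i\qquad\text{for all distinct }i,j,k\in C.
\end{equation}
We scale the numbers $w_i$ ($i\in C$) so that one of them is $1$.

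\section{Applications of the Subspace Theorem}\label{s3}

We use the Subspace Theorem in the following form \cite[Theorem 7.2.2]{BG}. Let $\eta>0$, and for each infinite place $v$ of a number field $L$ let $F_{v,1},\ldots,F_{v,m}$ be independent linear forms over $L$ in $m$ variables. Then all $\mathbf x\in L^m$ outside finitely many hyperplanes satisfy
\begin{equation}\label{ST}
\sum_{v\mid\infty}\sum_{r=1}^m\log|F_{v,r}(\mathbf x)|_v+m\sum_{v\nmid\infty}\log\max_r|x_r|_v\geq-\eta\, h(\mathbf x).
\end{equation}
We fix a non-principal ultrafilter on the positive integers. Limits in $\nu$, and the words ``almost all $\nu$'', refer to it.

\vskip0.2cm
\textbf{Almost units.} To obtain an exponent independent of the field, we let the field vary. For given $L$ and $\nu$, there are finitely many systems of forms with $m\leq\nu$ and with coefficients in $\{0,\pm1\}$. Choose equations for the corresponding hyperplanes, with $\eta=1/\nu$, and let $c(L,\nu)\geq1$ bound the heights of their coefficients. A sequence of number fields $L_\nu$ and real numbers $H_\nu$ is called \emph{admissible} if $H_\nu\geq\nu\,c(L_\nu,\nu)$ for all $\nu$.

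Given such a sequence, let $\Ll$ be the field of sequences $x=(x_\nu)$, $x_\nu\in L_\nu$, with
\[
\|x\|:=\lim h(x_\nu)/H_\nu<\infty,
\]
where sequences that agree for almost all $\nu$ are identified. The elements with $\|x\|=0$ form a subfield $\vk$. If $x_1,\ldots,x_m\in\Ll$ are linearly independent over $\vk$, then for almost all $\nu$ their $\nu$-th terms satisfy \eqref{ST}, with $\eta=1/\nu$, for every system of forms with coefficients in $\{0,\pm1\}$. Indeed, otherwise the hyperplanes would give a relation over $\vk$.

A \emph{divisor} is a sequence $\fa=(\fa_\nu)$ of finitely supported real functions on the finite places of $L_\nu$ such that $\lim H_\nu^{-1}\sum_v|\fa_\nu(v)|$ is finite, taken modulo the sequences for which this limit is zero. Put $\deg\fa:=\lim H_\nu^{-1}\sum_v\fa_\nu(v)$, and write $\fa\geq0$ if $\fa$ has a non-negative representative. A divisor $\fa\geq0$ of degree zero is zero. The divisor of $x\in\Ll^*$ is $[x]:=(v\mapsto-\log|x_\nu|_v)$, and we put $[0]:=\infty$. If $[x]\geq\fa$ and $[y]\geq\fa$, then $[x+y]\geq\fa$.

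The group of \emph{almost units} is $U:=\{x\in\Ll^*:[x]=0\}$. It contains $\vk^*$, the quotient $U/\vk^*$ is torsion-free, and $\|\cdot\|$ induces a norm on the $\Qq$-vector space $\Lambda:=(U/\vk^*)\otimes\Qq$. We write $\bar x$ for the image of $x$ in $\Lambda$. For $\fa\geq0$, the set
\[
U(\fa):=\{x\in U:\ [x-1]\geq\fa\}
\]
is a subgroup of $U$.

The next lemma restates known results in this language. Part (i) is Evertse's theorem on sums of near-units \cite{E84}, and (ii) is a case of Roth's theorem. Part (iii) is the gcd theorem of Bugeaud, Corvaja and Zannier \cite{BCZ,CZ05}, for which versions with almost units or moving coefficients are given in \cite{Lu,GW,X}. As we need uniformity in the field, we include proofs; for (iii) we follow the method of \cite{CZ05,Le}.

\begin{lemma}\label{units}
(i) Almost units that are distinct modulo $\vk^*$ are linearly independent over $\vk$.

(ii) If $x\in U$ and $x\neq1$, then $[x-1]\geq0$ and $\deg[x-1]=\|x\|$.

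(iii) Let $\fa\geq0$, $\fa\neq0$. Then $U(\fa)$ is cyclic, and $\|x\|\geq\deg\fa$ for all $x\in U(\fa)\setminus\{1\}$. In particular, $U(\fa)$ embeds in $\Lambda$.
\end{lemma}

\begin{proof}
We suppress $\nu$. For $x\in U$, the product formula gives $\sum_{v\mid\infty}\log|x|_v=o(H)$.

(i) A shortest relation can be written $x_0=x_1+\cdots+x_m$, where $m\geq2$, all $x_r$ are in $U$, and $x_1,\ldots,x_m$ are independent over $\vk$. At each infinite place take the coordinate forms, but replace the largest coordinate by the sum of all coordinates. The left-hand side of \eqref{ST} is then $-h(x_1,\ldots,x_m)+o(H)$. It follows that $x_1/x_2\in\vk$, a contradiction.

(ii) Clearly $[x-1]\geq0$, and we may assume $x\notin\vk$. Apply \eqref{ST} to $(1,x)$. Use the forms with values $1,x-1$ at the embeddings where $|x-1|<\frac12$, and the coordinate forms at the others. This gives $\sum_{v\mid\infty}\log\min(1,|x-1|_v)=o(H)$. So the finite places contribute all but $o(H)$ of $h(1/(x-1))=h(x)+O(1)$.

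(iii) The inequality follows from (ii). It remains to show that any $x,y\in U(\fa)$ have dependent images in $\Lambda$, since a discrete subgroup of a line is cyclic. Suppose not, and let $r\geq2$. By (i), the $r^2-1$ elements $x^ay^b-1$ with $0\leq a,b<r$ and $(a,b)\neq(0,0)$ are independent over $\vk$. At an infinite place $v$, let $z_v$ be the smallest of the $r^2$ monomials $x^ay^b$, and take the forms whose values are the differences between the other monomials and $z_v$. The first sum in \eqref{ST} is at most $-\sum_{v\mid\infty}\log|z_v|_v+o(H)$. Therefore
\[
r(\|x\|+\|y\|)-(r^2-1)\deg\fa\geq0,
\]
which is false for large $r$.
\end{proof}

\textbf{Close conjugates.} We return to a fixed field $K$. For distinct complex numbers $x,y$ put
\[
\lambda(x,y):=\log\frac{\sqrt{(1+|x|^2)(1+|y|^2)}}{|x-y|}\geq0,
\]
so that $e^{-\lambda}$ is the chordal metric. In the next proof we choose at each place a basis adapted to that place, a technique used by Corvaja and Zannier in \cite{CZ02}.

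\begin{lemma}\label{closest}
Let $m\geq2$. For all distinct $x_1,\ldots,x_m\in L$,
\[
\frac1{|G|}\sum_{\sigma\in G}\max_{i\neq j}\lambda(\sigma x_i,\sigma x_j)\leq5\sum_{i=1}^mh(x_i)+O_{L,m}(1).
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $S$, and suppose that $S-5\sum h(x_i)\to\infty$ along a sequence of tuples. View $x_1,\ldots,x_m$ as elements of the ultrapower of $L$, which is a field. Let $W$ be the $L$-span of the square-free monomials in these elements, and let $y_1,\ldots,y_r$ be monomials forming a basis of $W$. For almost all $\nu$, the point $\mathbf y=(y_1,\ldots,y_r)$ avoids any given finite set of hyperplanes.

At an infinite place $v$, one pair $i,j$ attains the maximum for almost all $\nu$. Let $W'$ be the span of the square-free monomials involving neither $x_i$ nor $x_j$. Since $W=W'+x_iW'+x_jW'+x_ix_jW'$, we have $\dim W'\geq r/4$. So $W$ has a basis in which at least $r/4$ elements are products of $x_i-x_j$ with such monomials, and the other elements are square-free monomials. Expressing this basis in terms of $\mathbf y$ gives forms $F_{v,1},\ldots,F_{v,r}$, independent of $\nu$.

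The left-hand side of \eqref{ST} is at most $r\sum h(x_i)-rS/4+O(1)$, and $h(\mathbf y)\leq\sum h(x_i)$. Taking $\eta=\frac14$, we find $S\leq5\sum h(x_i)+O(1)$ for almost all $\nu$, a contradiction.
\end{proof}

Let $\alpha$ be a generator and $\tau>0$. Join $i,j\in\Omega$ when $\lambda(\alpha_i,\alpha_j)\geq\tau$, and call the connected components with at least two elements the \emph{$\tau$-clusters}. Let $n_\tau$ be the number of indices lying in $\tau$-clusters. Let $\lambda_{ij}$ be the largest $\tau$ for which $i,j$ are in the same $\tau$-cluster, or $0$ if there is none. The triangle inequality for the chordal metric gives
\begin{equation}\label{chain}
0\leq\lambda_{ij}-\lambda(\alpha_i,\alpha_j)\leq\log n.
\end{equation}

\begin{proposition}\label{clusters}
For every generator $\alpha$,
\[
\int_0^\infty n_\tau\,d\tau\leq20\sqrt n\,\log M(\alpha)+O_K(1).
\]
\end{proposition}

\begin{proof}
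Form a random set $J\subseteq\Omega$ by including each index independently with probability $n^{-1/2}$. Let $\lambda_J$ be the maximum of $\lambda_{ij}$ over distinct $i,j\in J$, with $\lambda_J=0$ if $|J|\leq1$. For $\sigma\in G$, the sets $\sigma J$ and $J$ have the same distribution. So Lemma \ref{closest}, applied to $(\alpha_i)_{i\in J}$, and \eqref{chain} give
\[
\mathbb E\,\lambda_J\leq5\sqrt n\,h(\alpha)+O_K(1)=5n^{-1/2}\log M(\alpha)+O_K(1).
\]
There are at least $n_\tau/3$ disjoint pairs each of which lies in a $\tau$-cluster. Hence the probability that $\lambda_J\geq\tau$ is at least $1-(1-1/n)^{n_\tau/3}\geq n_\tau/(4n)$. Now integrate over $\tau$.
\end{proof}

\section{Investigation of pairs of small index}\label{s4}

Fix $n\geq4$. A \emph{critical sequence} consists of fields $K_\nu$ of degree $n$, orders $\OO_\nu$ of $K_\nu$, and inequivalent $\alpha_\nu,\beta_\nu\in\cA(\OO_\nu,1/\nu)$, subject to two conditions. The normal closures $L_\nu$ and the numbers $H_\nu:=\log|D(\OO_\nu)|$ must form an admissible sequence, and $h(\alpha_\nu),h(\beta_\nu)$ must be $O(H_\nu)$. In this section we prove the following two propositions.

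\begin{proposition}\label{pairs}
In a critical sequence, $K_\nu$ is exceptional for almost all $\nu$.
\end{proposition}

\begin{proposition}\label{triples}
There are no sequences $K_\nu,\OO_\nu,\alpha_\nu,\beta_\nu,\beta'_\nu$ for which each of the pairs $(\alpha_\nu,\beta_\nu)$, $(\alpha_\nu,\beta'_\nu)$, $(\beta_\nu,\beta'_\nu)$ gives a critical sequence.
\end{proposition}

Take a critical sequence, and suppress $\nu$ from the notation. The permutation group $G$ and the set of circles are the same for almost all $\nu$. The group $G$ acts on $\Ll$ and on divisors, preserving $\|\cdot\|$ and degrees. The quantities of Section \ref{s2} become elements of $\Ll$.

Let $\fd_{ij}\geq0$ be the divisor $v\mapsto-\log\rho_v(\alpha_i,\alpha_j)$, and put $d_{ij}:=\deg\fd_{ij}$. Call the pair $ij$ \emph{heavy} if $d_{ij}>0$, and \emph{light} otherwise. By \eqref{localdisc} we have $\sum_{i<j}d_{ij}=\frac12$. So the heavy pairs are the edges of a non-empty graph on $\Omega$. This graph is $G$-invariant, and hence regular.

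By Lemma \ref{local}(i), all $\ve_{ij,kl}$ are almost units. Moreover, for each non-degenerate quadruple $Q$ there is a divisor $\fg_Q\geq0$ such that
\begin{equation}\label{factor}
[\ve_{ij,kl}-1]=\fd_{ij}+\fd_{kl}+\fg_Q
\end{equation}
for all three pairings $ij|kl$ of $Q$. Indeed, the difference $[\ve_{ij,kl}-1]-\fd_{ij}-\fd_{kl}$ is independent of the pairing by \eqref{ratio}, and it is non-negative by Lemma \ref{local}(i). With $g_Q:=\deg\fg_Q$, Lemma \ref{units}(ii) gives
\begin{equation}\label{norm}
\|\ve_{ij,kl}\|=d_{ij}+d_{kl}+g_Q.
\end{equation}
Every triple lies in a non-degenerate quadruple, because $\Omega$ is not a circle. In particular, some $\ve_{ij,kl}$ is not in $\vk$.

\begin{lemma}\label{line}
If $n\geq5$, then the vectors $\bar\ve_{ij,kl}$ span a line in $\Lambda$.
\end{lemma}

\begin{proof}
If $ij$ is heavy, then $U(\fd_{ij})$ is infinite cyclic and contains all $\ve_{ij,kl}$. Call the line that it spans in $\Lambda$ the \emph{colour} of $ij$. Two disjoint heavy pairs of different colours form a degenerate quadruple.

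The three vectors $\bar\ve$ of a non-degenerate quadruple $Q$, taken with suitable signs, have sum zero. Call the dimension of their span the \emph{rank} of $Q$. If the rank is two, then $\fg_Q=0$ by Lemma \ref{units}(iii). Each pairing then contains a heavy pair, and pairs from different pairings have different colours. If the rank is one, the three norms are $s,t,s+t$ with $g_Q\leq\min(s,t)<s+t$. So $Q$ contains a heavy pair, whose colour is the line spanned by the three vectors. It therefore suffices to show that there is only one colour.

\emph{Step 1. Disjoint heavy pairs have the same colour.} Suppose that $12$ and $34$ have different colours. They lie on a circle $C$. Choose $p\notin C$, and consider the points $\bar w_i\in\Lambda$ from \eqref{w}. The vectors $\bar w_1-\bar w_2$ and $\bar w_3-\bar w_4$ are independent. If $kp$ is heavy for some $k\in C$, then the points $\bar w_i$ with $i\in C\setminus\{k\}$ are distinct and collinear. Since $|C|\geq4$, this happens for at most one $k$.

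We may thus assume that $1p$ and $2p$ are light, and that $\bar w_1,\bar w_2,\bar w_3$ are not collinear. Then $\{1,2,3,p\}$ has rank two, so $12,13,23$ are heavy with three different colours. If $pq$ were heavy for some $q\notin C$, its colour would differ from those of two sides $ij,ik$ of this triangle. The circle through $i,p,q$ would then contain $j$ and $k$, and so equal $C$, which is absurd. Hence $p$ has valency at most one in the graph of heavy pairs, while $1$ has valency at least two. This contradicts regularity.

\emph{Step 2. No quadruple has rank two.} Such a quadruple contains three heavy pairs of different colours, forming a star or a triangle. By Step 1, every heavy pair meets at least two of them. In the case of a star, an index outside the quadruple has valency at most one, while the centre has valency at least three. In the case of a triangle, all neighbours of the other $n-3\geq2$ indices lie in the triangle. The common valency $r$ then satisfies $r\leq3$ and $2r\leq3(r-2)$. Both cases are impossible.

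Finally, two intersecting heavy pairs lie in a non-degenerate quadruple, so they have the same colour by Step 2.
\end{proof}

Assume for the next three lemmas that $n\geq5$. Choose a linear map $\phi$ from this line to $\Rr$ with $|\phi|=\|\cdot\|$. Then $\phi\circ\sigma=\chi(\sigma)\phi$ on the line, for a character $\chi:G\to\{\pm1\}$. If $\ve_{ij,kl}\notin\vk$, then the product of its images under $\ker\chi$ lies in $U\setminus\vk$. By the product formula, an almost unit whose terms lie in fields with only one infinite place belongs to $\vk$. Hence, for almost all $\nu$,
\begin{equation}\label{real}
\text{the fixed field of $\ker\chi$ is a real quadratic field.}
\end{equation}
Regard $\phi$ as a homomorphism on a subgroup of $U$, extend it to a homomorphism $\Ll^*\to\Rr$, and put $e_{ij}:=\phi(u_{ij})$. Given a circle $C$ and $p\notin C$, put $x_i:=\phi(w_i)$. Then \eqref{norm} reads
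\begin{equation}\label{x}
|x_i-x_j|=d_{ij}+d_{kp}+g_{ijkp}\qquad(i,j,k\in C\text{ distinct}).
\end{equation}

By a \emph{tree} we mean a tree with leaf set $\Omega$, positive edge lengths, and no vertex of valency two. An edge is \emph{inner} if it does not end in a leaf. A tree has the \emph{split} $ij|kl$ of length $t>0$ if the paths from $i$ to $j$ and from $k$ to $l$ are at distance $t$. A ``split of length $0$'' means that the quadruple has no split.

Write $f\equiv f'$ if two functions on unordered pairs of indices differ by a function of the form $s_i+s_j$. Suppose that for every quadruple, the largest of the three sums $f_{ij}+f_{kl}$ occurs at least twice. By the four-point theorem \cite{Bu}, applied after adding a large constant to $f$, there is a tree whose distance function is $\equiv f$. This tree and the lengths of its inner edges are determined by the class of $f$. The split of a quadruple is the pairing with the smallest sum, and its length is half the difference between the largest and smallest sums.

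\begin{lemma}\label{trees}
There are trees $T$ and $T'$ with distance functions $\equiv d+e$ and $\equiv d-e$. An element $\sigma\in G$ preserves both if $\chi(\sigma)=1$, and interchanges them otherwise. They have the following properties, in which $C$ is a circle and $p\notin C$.

(i) A quadruple on which $T$ and $T'$ have the same split is degenerate.

(ii) If $i,j,k,l\in C$ and $x_i\leq x_j\leq x_k\leq x_l$, then both trees have the split $ij|kl$ of length $x_k-x_j$.

(iii) If $i,j,k\in C$ and $x_i\leq x_j\leq x_k$, then $T$ has the split $ip|jk$ of length $x_j-x_i$, and $T'$ has the split $ij|kp$ of length $x_k-x_j$.

(iv) There are no five distinct indices in $C$ with $x_h,x_{h'}<x_i<x_k,x_{k'}$.
\end{lemma}

\begin{proof}
Let $a\leq b\leq c$ be the three sums of $e$ on a non-degenerate quadruple $Q$. By \eqref{norm}, the corresponding sums of $d$, increased by $g_Q$, are $c-b$, $c-a$, $b-a$. So $d+e$ and $d-e$ satisfy the four-point condition on $Q$. The split for $d+e$ is the first pairing, with length $b-a$, and the split for $d-e$ is the third, with length $c-b$.

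On a circle we have $e\equiv0$. By \eqref{x}, the number $d_{ij}-|x_i-x_j|-d_{ip}-d_{jp}$ takes the same value on the three pairs in any triple from $C$, and so is constant on $C$. Thus $d_{ij}\equiv|x_i-x_j|$ on $C$. This proves the existence of the trees, and (i)--(iii). The action of $G$ is as stated because $d$ is invariant and $e_{\sigma i,\sigma j}\equiv\chi(\sigma)e_{ij}$.

Suppose that five indices as in (iv) exist. Both trees have the splits $hh'|ik$ and $hi|kk'$. By (ii), it follows that $x_i$ lies strictly between $x_h$ and $x_k$ for every choice of $p\notin C$. As $e\not\equiv0$, one of the trees has an inner edge, and hence a vertex incident with exactly one inner edge. By transitivity, the leaf $i$ is adjacent to such a vertex in $T$ or in $T'$. Let $j$ be another leaf adjacent to this vertex. The two splits above show that neither $h$ nor $k$ is adjacent to it, so the tree in question has the split $ij|hk$. If $j\in C$, this contradicts (ii). If $j\notin C$, it contradicts (iii) with $p=j$.
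\end{proof}

We give each tree a root. If an edge divides the leaves into two equal halves, the root is its midpoint. Otherwise it is the unique vertex whose removal leaves components with fewer than $n/2$ leaves each. The \emph{branches} are the leaf sets of the components obtained by removing the root. They have at most $n/2$ elements.

Let $\ell_{ij}$ be the distance in $T$ from the root to the path joining $i$ and $j$, and define $\ell'_{ij}$ in the same way for $T'$. Then $\ell_{ij}>0$ if and only if $i,j$ lie in one branch of $T$, and $\ell_{ij}\geq\min(\ell_{ik},\ell_{jk})$. The distance function of $T$ is $\equiv-2\ell$, so a split $ij|kl$ has length $\ell_{ij}+\ell_{kl}-\ell_{ik}-\ell_{jl}$. Further, $d+\ell+\ell'\equiv0$. This function is $G$-invariant and $G$ is transitive, so it is constant:
\begin{equation}\label{kappa}
d_{ij}+\ell_{ij}+\ell'_{ij}=\kappa>0\qquad(i\neq j).
\end{equation}

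\begin{lemma}\label{five}
Let $A$ be a branch of $T$ and $B$ a branch of $T'$, with $|A\setminus B|\geq2$ and $|B\setminus A|\geq2$. Then their symmetric difference $C$ is a circle with four elements, and $A\cup B\neq\Omega$. Given $p\notin A\cup B$, we can label $B\setminus A=\{1,2\}$ and $A\setminus B=\{3,4\}$ so that the following hold.

(i) The index $p$ lies in the $T$-branch of $1$ and in the $T'$-branch of $4$. In particular, $T$ has at most three branches.

(ii) The pairs $12,34,1p,4p$ are light, $\fg_{123p}=0$, and $d_{13}=d_{14}=d_{23}=d_{24}=\kappa$.

(iii) The almost units $y:=w_2/w_1$ and $z:=w_4/w_3$ satisfy
\[
[y-1]=\fd_{3p}=\fg_{124p},\qquad[z-1]=\fd_{2p}=\fg_{134p},
\]
and $\phi(y)=\phi(z)=\gamma$, where $\gamma:=\ell_{34}=\kappa-\ell_{12}>0$.

(iv) The number $m:=2+\kappa/\gamma$ is an integer, $w_4/w_1=y^m=z^m$, and $y\neq z$.
\end{lemma}

\begin{proof}
By Lemma \ref{trees}(i), two indices from $A\setminus B$ and two from $B\setminus A$ always form a degenerate quadruple. So the symmetric difference lies on a circle $C$. Each of $A$ and $B$ divides $C$ into two sets with at least two elements. By Lemma \ref{trees}(ii), the values $x_i$ on one of these sets are smaller than those on the other, and by Lemma \ref{trees}(iv) there is only one such division. Hence $C\cap A=C\setminus B$, which means that $C$ is the symmetric difference. If $A\cup B=\Omega$, then $A$ and $B$ are disjoint and $C=\Omega$, which is excluded.

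Let $p\notin A\cup B$, and take distinct $k,l\in B\setminus A$. If $kp$ and $lp$ were both light, then $\ell_{kp}=\ell_{lp}=\kappa$, so that $\ell_{kl}\geq\kappa$. Since $\ell'_{kl}>0$, this contradicts \eqref{kappa}. So one of these pairs is heavy, and by \eqref{x} the $x_i$ with $i\in A\setminus B$ are distinct. The same holds for $B\setminus A$. Thus all $x_i$ are distinct, and $|C|=4$ by Lemma \ref{trees}(iv). Label $C$ so that $x_1<x_2<x_3<x_4$. The tree $T$ has the split $1p|23$, and so does not have the split $12|3p$. Therefore $A\setminus B=\{3,4\}$.

For $i\in\{1,2\}$ and $j\in\{3,4\}$ we have $\ell_{ij}=\ell'_{ij}=0$, so $d_{ij}=\kappa$. Computing the length of the split $12|34$ in both trees gives
\[
x_3-x_2=\ell_{12}+\ell_{34}=\ell'_{12}+\ell'_{34}=\kappa-\tfrac12(d_{12}+d_{34}).
\]
On the other hand, \eqref{x} gives
\[
x_3-x_2=\kappa+d_{1p}+g_{123p}=\kappa+d_{4p}+g_{234p}.
\]
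Hence $x_3-x_2=\kappa$, and $d_{12}$, $d_{34}$, $d_{1p}$, $d_{4p}$, $g_{123p}$, $g_{234p}$ all vanish. This proves (ii), and the formulas for $[y-1]$ and $[z-1]$ follow from \eqref{factor}. By \eqref{kappa} we have $\ell_{1p}=\ell'_{4p}=\kappa$. So every index lies in $A$ or in the $T$-branch of an element of $B\setminus A$, and (i) holds. The length of the split $1p|23$ of $T$ is
\[
x_2-x_1=\kappa-\ell_{12}=\kappa-\ell_{2p}=d_{2p}=\|z\|,
\]
which completes the proof of (iii).

The cyclic group $U(\fg_{124p})$ is generated by $y$, because $\|y\|=g_{124p}$. It contains $w_4/w_1$, and $x_4-x_1=2\gamma+\kappa$. So $m$ is an integer and $w_4/w_1=y^m$. In the same way, $w_4/w_1=z^m$. Now \eqref{factor} for the pairing $14|2p$ becomes
\begin{equation}\label{ym}
[y^m-1]=\fd_{14}+[z-1]+[y-1].
\end{equation}
If $y=z$, then $[1+y+\cdots+y^{m-1}]\geq[y-1]$, and hence $0=[m]\geq[y-1]$. This is impossible since $\gamma>0$.
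\end{proof}

\begin{lemma}\label{hexagon}
We have $n=6$, and the branches of $T$ and of $T'$ are the two sets of alternate sides of a hexagon with vertex set $\Omega$. Moreover, in Lemma \ref{five} the quotient $z/y$ is a primitive cube root of unity.
\end{lemma}

\begin{proof}
By \eqref{real}, some element of $G$ interchanges the trees. Let $s\geq2$ be the largest size of a branch. By transitivity, either every index lies in a branch of size $s$ in exactly one tree, or every index does so in both.

In the first case $2s$ divides $n$, and Lemma \ref{five}, applied to two disjoint branches of size $s$, gives $s=2$ and $n\leq6$. This is impossible, so each tree has $r\geq2$ branches, all of size $s$. For branches $A$ of $T$ and $B$ of $T'$, call $A\cap B$ a \emph{cell}. The non-empty cells have equal size, by transitivity, and every cell has at least $s-2$ elements, by Lemma \ref{five}. If all cells had at least $s-1$ elements, then $s\geq r(s-1)$, and so $n=4$. Hence Lemma \ref{five} applies to some $A,B$, and we get $r\leq3$ and $s\geq r(s-2)$. The case $(r,s)=(2,3)$ would give cells of sizes $1$ and $2$. There remain $(r,s)=(2,4)$, $(3,3)$ and $(3,2)$.

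\vskip0.1cm
\textbf{Case $r=2$.} There are four cells, each with two elements. Call two of them \emph{adjacent} if they lie in a common branch. By Lemma \ref{five}, each index has one light and one heavy partner in each of the two cells adjacent to its own.

Take $A,B,p$ and the labels as in that lemma. Let $p'$ be the light partner of $1$ in $A\cap B$. Apply the lemma also to $\Omega\setminus A$, $\Omega\setminus B$ and $p'$, marking the resulting objects with primes. The circle is the same, and $4'=1$, $3'=2$, $\gamma'=\ell_{12}=\kappa-\gamma$. Both $\kappa/\gamma$ and $\kappa/\gamma'$ are integers, so $\gamma=\gamma'=\kappa/2$ and $m=m'=4$.

The group $U(\fd_{14})$ contains $w_4/w_1$, of norm $4\gamma$, and also $w'_1/w'_4$. If $2'=4$, the latter has norm $3\gamma$, and the group contains an element of norm $\gamma<d_{14}$. This contradicts Lemma \ref{units}(iii). Hence $1'=4$ and $2'=3$. Now
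\[
\begin{aligned}
y^4=w_4/w_1\ \text{ and }\ z'^4=w'_1/w'_4&\quad\text{lie in }U(\fd_{14}),\\
y^3=w_4/w_2\ \text{ and }\ z'^3=w'_2/w'_4&\quad\text{lie in }U(\fd_{24}).
\end{aligned}
\]
Since $\phi$ is injective on these groups, $y^4=z'^4$ and $y^3=z'^3$. So $y=z'$, and $\fd_{3p}=\fd_{3p'}$. In other words, the two heavy pairs joining the index $3$ to the adjacent cells have the same divisor. By transitivity this is also true for the index $p$, so $\fd_{2p}=\fd_{3p}$. Then $y,z\in U(\fd_{2p})$ and $\phi(y)=\phi(z)$, whence $y=z$. This contradicts Lemma \ref{five}(iv).

\vskip0.1cm
\textbf{Case $r=3$.} The non-empty cells are single indices. For $s=3$ this is clear, and for $s=2$ the only alternative is that $T$ and $T'$ have the same branches, contrary to Lemma \ref{five}(i). So in that lemma $\ell_{12}=0$ and $m=3$. Thus $z=\zeta y$ for a primitive cube root of unity $\zeta$, and
\[
w_1:w_2:w_3:w_4=1:y:z^2:y^3.
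\]
From \eqref{ym}, and from \eqref{factor} for the pairings $23|1p$, $24|1p$ and $13|4p$, we obtain
\[
\fd_{14}=\fd_{23}=[\zeta^2y-1],\qquad\fd_{24}=[y+1],\qquad\fd_{13}=[z+1].
\]
Here $\fd_{13}\neq\fd_{24}$, since otherwise $U(\fd_{13})$ would contain $(-z)/(-y)=\zeta$.

If $s=3$, then all cells are non-empty, and we can replace $p$ by the index in the $T$-branch of $2$ and the $T'$-branch of $4$. This interchanges the labels $1$ and $2$, and turns the equality $\fd_{14}=\fd_{23}$ into $\fd_{24}=\fd_{13}$, a contradiction. Hence $s=2$. The branches form two perfect matchings on six points with no common pair, and their union is a hexagon.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pairs}]
Let $n=4$. The numbers $\ve_{ij,kl}$ are invariant under double transpositions, so they lie in the splitting field of the cubic resolvent. One of them is in $U\setminus\vk$. So for almost all $\nu$ this field has more than one infinite place, and $K$ is exceptional.

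Let $n\geq5$. By Lemma \ref{hexagon}, $G$ is a transitive group of symmetries of a hexagon. Its action on the three long diagonals defines a cubic subfield $F$ of $K$. Its action on the two inscribed triangles defines a character $\psi$ and a quadratic subfield of $K$. Apply Lemma \ref{five} to two opposite sides. Then $2,1,p,4,3$ are consecutive vertices, and
\[
\zeta=z/y=\ve_{21,3p}\,\ve_{34,2p}.
\]
This expression is unchanged by the reflection fixing $p$. So $\zeta$ is fixed by the stabilizer of $p$ in $G$, and $\sqrt{-3}\in K$. A sextic field has at most one quadratic subfield, so $\psi$ corresponds to $\Qq(\sqrt{-3})$, and $K=F(\sqrt{-3})$.

The character $\chi$ describes the action on the two sets of alternate sides. It is the product of $\psi$ and the sign of the action on the diagonals, as one checks for a rotation through one step and a reflection fixing a vertex. Hence the field in \eqref{real} is $\Qq(\sqrt{-3D_F})$, and $K$ is exceptional.
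\end{proof}

\begin{proof}[Proof of Proposition \ref{triples}]
Suppose that such sequences exist. We claim that some quadruple $Q$ is non-degenerate, and contains a heavy pair, for each of the three critical sequences. For $n=4$ take $Q=\Omega$. Otherwise Lemma \ref{hexagon} applies to each sequence. By \eqref{kappa}, all pairs other than the sides of the hexagon are heavy, so every quadruple contains a heavy pair. The trees $T$ and $T'$ agree only on the three quadruples formed by two opposite sides, so at most three quadruples are degenerate. As there are $15$ quadruples, the claim follows.

Order $Q$ in any way, and let $(a,b,c)$ and $(a',b',c')$ be the triples in \eqref{ratio} for $(\alpha,\beta)$ and $(\alpha,\beta')$. Scale them so that $c=c'=1$. Then $a,b,a',b'\in U\setminus\{1\}$, and
\[
(b-1)(a'-1)=(b'-1)(a-1).
\]
By Lemma \ref{units}(i), the domain $\vk[U]$ is graded by $U/\vk^*$. Give $\Lambda$ a total order compatible with addition. The sum of the highest and lowest degrees of a non-zero element is additive on products, and for $x\in U\setminus\{1\}$ its value at $x-1$ is $\bar x$. Hence $\bar b+\bar a'=\bar b'+\bar a$, that is, $(b'/a')/(b/a)\in\vk$. As the ordering varies, these quotients run through all $\ve_{ij,kl}$ on $Q$ for the pair $(\beta,\beta')$. This contradicts \eqref{norm}, because $Q$ contains a heavy pair.
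\end{proof}

\section{A determinant estimate}\label{s5}

In this section $K$ is fixed, and $\alpha,\beta$ are inequivalent generators. We show that an order containing $\Zz_\alpha$ and $\Zz_\beta$ has discriminant at most about the square root of the larger of their discriminants.

\begin{proposition}\label{det}
Let $\OO$ be an order containing $\Zz_\alpha$ and $\Zz_\beta$. Put $D^*:=\max(|D(\Zz_\alpha)|,|D(\Zz_\beta)|)$ and $M^*:=\max(M(\alpha),M(\beta))$. Then
\[
\log|D(\OO)|\leq\tfrac12\log D^*+24\sqrt n\,\log M^*+O_K(1).
\]
\end{proposition}

We first find monomials of low degree that span $K$.

\begin{lemma}\label{span}
After interchanging $\alpha$ and $\beta$ if necessary, there are integers $a,s$ with $2\leq a\leq\sqrt n$ and $s\leq n/a+\sqrt n-1$ such that the monomials $\alpha^e\beta^j$ with $0\leq e\leq s$, $0\leq j<a$ span $K$ over $\Qq$.
\end{lemma}

\begin{proof}
Since $(\lfloor\sqrt n\rfloor+1)^2>n$, some irreducible $P\in\Qq[X,Y]$ with both partial degrees at most $\sqrt n$ vanishes at $(\alpha,\beta)$. We may assume that $a:=\deg_YP\geq b:=\deg_XP$. Then $a\geq2$, because $\alpha$ and $\beta$ are inequivalent.

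Let $\MM$ be the $\Qq[X]$-module of polynomials of degree less than $a$ in $Y$. Evaluation at $(\alpha,\beta)$ maps $\MM$ onto $K$, and the kernel $\RR$ is free of rank $a$. Choose a basis $Q_1,\ldots,Q_a$ of $\RR$ whose $X$-degrees $k_1\leq\cdots\leq k_a$ have minimal sum. The leading coefficients of the $Q_i$ with respect to $X$ are linearly independent over $\Qq$, since a relation would allow us to lower one of the degrees. This has three consequences. First, the determinant of the basis has degree $\sum k_i$, so $\sum k_i=n$. Secondly, every element of $\MM$ is congruent modulo $\RR$ to one of $X$-degree less than $k_a$. Thirdly, the elements of $\RR$ of $X$-degree less than $k_a$ lie in the span of $Q_1,\ldots,Q_{a-1}$.

We now use the analogue of the basis \eqref{basis} for $P$. Write $P=\sum_{k=0}^aP_k(X)Y^{a-k}$, and put $W_0:=1$ and $W_i:=\sum_{k<i}P_kY^{i-k}$ for $1\leq i<a$. If $j<a$ and $i+j\geq a$, then
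\[
W_iY^j\equiv-\sum_{k=i}^aP_kY^{i+j-k}\pmod P.
\]
So every $W_iY^j$ with $j<a$ is congruent modulo $P$ to an element of $\MM$ of $X$-degree at most $b$. It follows that $W_0Q_1,\ldots,W_{a-1}Q_1$ are congruent modulo $P$ to elements of $\RR$ of $X$-degree at most $k_1+b$. These $a$ elements are independent over $\Qq(X)$, since $\Qq(X)[Y]/(P)$ is a field with basis $W_0,\ldots,W_{a-1}$. Hence $k_a\leq k_1+b\leq n/a+\sqrt n$, and we may take $s:=k_a-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
Choose a basis of $K$ among the monomials of Lemma \ref{span}, and let $\Delta$ be the determinant of its conjugates. Group the columns according to the exponent of $\beta$, and take the Laplace expansion. This expresses $\Delta$ as a sum of $O_n(1)$ terms
\[
\pm\prod_{j=0}^{a-1}\Big(\det(\alpha_i^e)_{i\in I_j,\,e\in E_j}\prod_{i\in I_j}\beta_i^j\Big),
\]
where $I_0,\ldots,I_{a-1}$ partition $\Omega$, some possibly being empty, and $E_j\subseteq\{0,\ldots,s\}$. The $j$-th determinant is the Vandermonde determinant of $(\alpha_i)_{i\in I_j}$ times a polynomial in these numbers. That polynomial has coefficients $O_n(1)$ and degree at most $s-|I_j|+1$ in each variable. By Lemma \ref{local}(ii) and \eqref{chain}, there is therefore a partition for which
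\begin{equation}\label{laplace}
\tfrac12\log|D(\OO)|\leq s\log M(\alpha)+(a-1)\log M(\beta)-S+O_n(1),
\end{equation}
where $S$ is the sum of $\lambda_{ik}$ over the pairs $i<k$ lying in the same part.

In a $\tau$-cluster with $t$ elements, the number of such pairs is, by the Cauchy--Schwarz inequality, at least
\[
\frac12\Big(\frac{t^2}a-t\Big)\geq\frac1a\binom t2-\frac t2.
\]
Sum over the clusters and integrate over $\tau$. By Proposition \ref{clusters},
\[
S\geq\frac1a\sum_{i<k}\lambda_{ik}-10\sqrt n\,\log M(\alpha)-O_K(1).
\]
Further, \eqref{disc} and \eqref{chain} give
\[
\sum_{i<k}\lambda_{ik}=(n-1)\log M(\alpha)-\tfrac12\log|D(\Zz_\alpha)|+O_n(1).
\]
Insert these estimates in \eqref{laplace}. Both $s-(n-1)/a$ and $a-1$ are at most $\sqrt n$, so
\[
\tfrac12\log|D(\OO)|\leq\frac1{2a}\log|D(\Zz_\alpha)|+12\sqrt n\,\log M^*+O_K(1).
\]
Since $a\geq2$, the proposition follows.
\end{proof}

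\section{Proof of Theorems \ref{thm1}--\ref{thm3}}\label{s6}

We shall use that a number field has only finitely many orders of bounded discriminant.

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\theta:=\frac12-1100/\sqrt n$. We may assume $\theta\geq0$, as otherwise $\cA(\OO,\theta)$ is empty. Let $\alpha,\beta\in\cA(\OO,\theta)$ be inequivalent. Then $D^*\leq|D(\OO)|^{1+2\theta}\leq|D(\OO)|^2$. By Lemma \ref{reduction} we may assume that $\log M^*\leq\frac{42}{n-1}\log|D(\OO)|+O_K(1)$. Proposition \ref{det} now gives
\[
\log|D(\OO)|\leq\Big(1-\frac{1100}{\sqrt n}+\frac{1008\sqrt n}{n-1}\Big)\log|D(\OO)|+O_K(1).
\]
The factor in parentheses is less than $1$, so $|D(\OO)|$ is bounded in terms of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{thm2}, the exponent $\frac14$ works for all $n\geq4400^2$. So it suffices to find, for each fixed $n\geq4$, a positive exponent that works for all fields of degree $n$.

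Suppose there is none. Then for every $\nu$ there is a field $K_\nu$ of degree $n$ with infinitely many orders that violate the assertion for $\delta=1/\nu$. Choose such an order $\OO_\nu$ with $H_\nu=\log|D(\OO_\nu)|$ larger than both $\nu\,c(L_\nu,\nu)$ and the constant in Lemma \ref{reduction} for $K_\nu$. The set $\cA(\OO_\nu,1/\nu)$ contains two inequivalent generators, and three pairwise inequivalent ones if $K_\nu$ is exceptional. By Lemma \ref{reduction} we may take them to have height $O(H_\nu)$. This gives a critical sequence. By Proposition \ref{pairs}, infinitely many $K_\nu$ are exceptional. Hence, for every $\nu$, we could have chosen $K_\nu$ exceptional to begin with. The resulting triples contradict Proposition \ref{triples}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $\alpha$ and $\beta$ are equivalent, then $1,\alpha,\beta,\alpha\beta$ are linearly dependent over $\Qq$. In particular, since $n\geq4$, a generator $\alpha$ is not equivalent to any quadratic polynomial in $\alpha$.

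Choose an algebraic integer $\xi\in K$ such that $\xi^2$ is a generator. For a positive integer $N$ put $\alpha:=N\xi$, $\beta:=\alpha^2$ and $\OO:=\Zz[\alpha]$. Then
\[
[\OO:\Zz[\beta]]=\prod_{i<j}|\alpha_i+\alpha_j|,\qquad|D(\OO)|^{1/2}=\prod_{i<j}|\alpha_i-\alpha_j|.
\]
Both are non-zero constant multiples of $N^{n(n-1)/2}$. This proves the first assertion.

For the second, it suffices to find a fixed integer $q\neq0$ and inequivalent integral generators $\alpha,\beta$ with $q\beta\in\Zz[\alpha]$, $q\alpha\in\Zz[\beta]$ and $|D(\Zz[\alpha])|$ arbitrarily large. Indeed, $\OO:=\Zz[\alpha,\beta]$ then satisfies $q^{n-1}\OO\subseteq\Zz[\alpha]\cap\Zz[\beta]$.

\vskip0.1cm
\textbf{Sextic fields.} Let $K=F(\zeta)$ be exceptional, where $\zeta$ is a primitive cube root of unity. On the lattice of integers of $F$ of trace zero, $\frac12{\rm Tr}(\xi^2)$ is an integral binary quadratic form. Its discriminant is $-3D_F$ times a rational square, so it is positive and not a square. By the theory of Pell's equation, the form takes some value $q\neq0$ infinitely often. We thus obtain integers $\xi$ of $F$ with $\xi^3=q\xi+a$, where $a\in\Zz$ and $|a|\to\infty$.

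Put $\alpha:=\zeta\xi$ and $\beta:=\zeta^2\xi$. Then
\[
q(\alpha+\beta)=-q\xi=a-\alpha^3=a-\beta^3.
\]
So $\alpha,\beta$ are generators with $q\beta\in\Zz[\alpha]$ and $q\alpha\in\Zz[\beta]$. They are inequivalent, since $1,\zeta\xi,\zeta^2\xi,\xi^2$ are linearly independent. Finally, $\Zz[\alpha]$ is contained in $\Zz[\zeta,\xi]$, whose discriminant $-27(4q^3-27a^2)^2$ is unbounded.

\vskip0.1cm
\textbf{Quartic fields.} We adapt the construction of orders of type II in \cite{BEG}. As $K$ is exceptional, we can attach units $\eta_1,\eta_2,\eta_3$ to the three pairings of $\Omega$, compatibly with the action of $G$, so that
\[
\eta_1\eta_2\eta_3=1,\qquad|\eta_1|>|\eta_2|\geq|\eta_3|,\qquad\eta_2^2\neq\eta_3^2.
\]
If the cubic resolvent is irreducible, take the conjugates of a unit of norm one and infinite order in the cubic field it defines, or their inverses. Otherwise take $\eta,1,\eta^{-1}$, where $\eta>1$ is a unit of norm one in its real quadratic splitting field. Write $\eta_{ij}$ for the unit attached to the pairing that contains $ij$.

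Fix an integer $\xi\in K$ of trace zero with $\xi_i+\xi_j\neq0$ for all $i\neq j$. For $k\geq1$, the numbers
\[
\alpha_i:=\sum_{j\neq i}\eta_{ij}^k(\xi_i+\xi_j)
\]
are the conjugates of an integer $\alpha\in K$. Identify $\alpha$ with $\alpha_1$, and write $\alpha=t_1+t_2+t_3$, where $t_r$ is the term containing $\eta_r$. The other conjugates arise by changing two signs. So $c:=t_1t_2t_3$ is a non-zero rational integer independent of $k$, and the elementary symmetric functions of $t_1^2,t_2^2,t_3^2$ are rational integers. With $\beta:=t_1t_2+t_1t_3+t_2t_3$ we get
\[
\alpha^2-2\beta\in\Zz,\qquad\beta^2-2c\alpha\in\Zz.
\]
The quotient $t_3^2/t_2^2$ does not tend to $1$ as $k\to\infty$. So for infinitely many $k$,
\[
\prod_{i<j}|\alpha_i-\alpha_j|=64\prod_{r<r'}|t_r^2-t_{r'}^2|\gg|t_1|^4|t_2t_3|\gg|\eta_1|^{3k}.
\]
For these $k$, the numbers $\alpha$ and $\beta$ are inequivalent generators with the required properties, for $q=2c$.
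\end{proof}

\end{document}
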